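# A short proof that Gibbs measures have local product structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Climenhaga proved that every invariant Gibbs measure $\mu$ of a $C^1$ Anosov diffeomorphism has local product structure with uniformly bounded densities. We give a shorter proof. The image of $\mu\times\mu$ under the bracket is locally a product measure, and by the triangle inequality it satisfies the same Gibbs bounds as $\mu$. One covering argument then shows that the two measures are comparable. No estimate on a stable or unstable leaf is needed.

## 1. Introduction

### The theorem

Let $f$ be a $C^1$ Anosov diffeomorphism of a compact Riemannian manifold $M$, with local stable and unstable manifolds $W^s_x$ and $W^u_x$. For nearby points $x,y$, the *bracket* $[x,y]$ is the unique point of $W^s_x\cap W^u_y$.

A *rectangle* is a Borel set $R$ of small diameter such that $[x,y]\in R$ for all $x,y\in R$. For $q\in R$ put $V^u_q=R\cap W^u_q$ and $V^s_q=R\cap W^s_q$. Given finite Borel measures $\nu^u$ on $V^u_q$ and $\nu^s$ on $V^s_q$, write $\nu^u\otimes\nu^s$ for the image of $\nu^u\times\nu^s$ under the bracket $V^u_q\times V^s_q\to R$.

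Let $B_n(x,t)=\{y: d(f^kx,f^ky)<t\text{ for }0\le k<n\}$ be the usual Bowen ball. A Borel probability measure $\mu$ is *Gibbs* for $\varphi\colon M\to\mathbb R$ if there are $P\in\mathbb R$, $r_0>0$ and, for each $t\in(0,r_0]$, a constant $K(t)\geq 1$ such that

$$
K(t)^{-1}\le \frac{\mu(B_n(x,t))}{\exp\sum_{k=0}^{n-1}(\varphi(f^kx)-P)}\le K(t)\qquad(x\in M,\ n\ge1). \tag{1}
$$

**Theorem** (Climenhaga [5]). *Let $\mu$ be an $f$-invariant Gibbs measure for a continuous function $\varphi$. There are $\rho>0$ and $\bar K\ge1$ with the following property. For every rectangle $R$ with $\operatorname{diam}R<\rho$ and every $q\in R$, there are finite Borel measures $\nu^u$ on $V^u_q$ and $\nu^s$ on $V^s_q$ such that*

$$
\bar K^{-1}\,\nu^u\otimes\nu^s\ \le\ \mu|_R\ \le\ \bar K\,\nu^u\otimes\nu^s. \tag{2}
$$

Thus $\mu|_R\ll\nu^u\otimes\nu^s$, with density between $\bar K^{-1}$ and $\bar K$ almost everywhere. This is *local product structure with uniformly bounded densities*, as defined in [5]. Transitivity is not assumed.

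### Previous work

Local product structure goes back to Margulis [11] for measures of maximal entropy. For equilibrium states of Hölder potentials, it was established by Haydn [8] and Leplaideur [10] using transfer operators. Climenhaga, Pesin and Zelerowicz [6, 7] obtained it from a dimension-theoretic construction of measures on leaves. For shifts of finite type, it can be read off from inequalities between the measures of cylinders; see, for example, Call and Park [4].

To my knowledge, the simplest previous proof of the theorem is Climenhaga's [5], which works directly from (1). Its method was adapted to nonuniformly hyperbolic geodesic flows in [3]. It has four stages:

1. Compare brackets of leafwise Bowen balls with two-sided Bowen balls, using the equivariance of the bracket and its modulus of continuity.
2. Deduce from (1) that $\varphi$ has bounded distortion (the Bowen property).
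3. Prove Gibbs bounds for brackets of leafwise balls, and then for the projections of $\mu$ to leaves.
4. Choose separated sets in both leaves to treat product sets, and pass to Borel sets by the monotone class theorem.

### What is new

The contribution of this note is the proof. We regard the product measure as the image of $\mu\times\mu$ under the bracket on an *open subset of $M\times M$*. To estimate its value on a two-sided Bowen ball, we take the *preimage* of that ball. The preimage lies between two products of ordinary forward and backward Bowen balls, all with the same centre; see (4) below.

These are balls in $M$, so (1) applies to them directly, and stages 1 and 3 are replaced by the triangle inequality. They have the same centre, so ergodic sums along different orbits are never compared, and stage 2 disappears. What remains of stage 4 is one covering of a compact set.

Two ingredients are borrowed. Using invariance to apply (1) to two-sided balls is as in [5]. The lemma below is the classical argument that measures with the same Gibbs bounds are equivalent. It appears with cylinders in Bowen [2, Chapter 1], and a version with separated sets is used in [5, §5]. We prove it in full.

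### Standard facts

We use three textbook facts. In them, "close enough" is uniform over $M$.

**(A)** There is $\delta>0$ such that $x=y$ whenever $d(f^kx,f^ky)\le\delta$ for all $k\in\mathbb Z$.

**(B)** Given $r>0$, if $x,y$ are close enough, then for all $k\ge0$,
$$
d(f^k[x,y],f^kx)<r\qquad\text{and}\qquad d(f^{-k}[x,y],f^{-k}y)<r.
$$

**(C)** On points that are close enough to one another, the bracket is continuous and satisfies $[x,x]=x$ and $[[x,y],[x',y']]=[x,y']$.

These follow from the stable manifold theorem [9, §6.4]. Facts (A) and (C) come from the uniqueness and continuity of $[x,y]$, since a point whose forward (backward) orbit stays close to that of $x$ lies in $W^s_x$ (in $W^u_x$). Fact (B) comes from contraction along the leaves.

## 2. The proof

For $n\ge1$, define the forward, backward and two-sided balls

$$
\begin{aligned}
B_n^{\pm}(z,t)&=\{x\in M: d(f^{\pm k}x,f^{\pm k}z)<t\text{ for }0\le k\le n\},\\
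D_n(z,t)&=B_n^+(z,t)\cap B_n^-(z,t).
\end{aligned}
$$

Thus $D_n(z,t)$ is an open ball for the metric $d_n(x,z)=\max_{|k|\le n}d(f^kx,f^kz)$.

**Lemma.** *Let $\alpha,\beta$ be finite Borel measures on $M$, and let $Z\subset M$, $0<s\le\delta$ and $L>0$. Suppose that*
$$
\alpha(D_n(z,2s))\le L\,\beta(D_n(z,s))\qquad(z\in Z,\ n\ge1).
$$
*Then $\alpha(E)\le L\,\beta(E)$ for every Borel set $E\subset Z$.*

*Proof.* By inner regularity of $\alpha$, we may assume that $E$ is compact. Let $F$ be a maximal subset of $E$ whose points have pairwise $d_n$-distance at least $2s$. It is finite by compactness. The balls $D_n(z,2s)$, $z\in F$, cover $E$, and the balls $D_n(z,s)$, $z\in F$, are disjoint. Writing $E_n=\bigcup_{z\in E}D_n(z,s)$, we get

$$
\alpha(E)\le\sum_{z\in F}\alpha(D_n(z,2s))\le L\sum_{z\in F}\beta(D_n(z,s))\le L\,\beta(E_n).
$$

The open sets $E_n$ decrease to $E$. Indeed, suppose that $x\in D_n(z_n,s)$ with $z_n\in E$ for every $n$. A limit point $z\in E$ of $(z_n)$ satisfies $d(f^kx,f^kz)\le s$ for all $k\in\mathbb Z$, so $x=z$ by (A). Now let $n\to\infty$. ∎

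**Proof of the theorem.** Put $r=\min(r_0,\delta)/5$. Choose $\rho\in(0,r]$ so that (B), for this $r$, and (C) hold for points at mutual distance less than $4\rho$. By monotonicity in the radius, (1) holds for all $t\in[\rho,5r]$ with the single constant $K=\max\{K(\rho),K(5r)\}$. We write $a\asymp a'$ when $a/a'$ lies between positive constants depending only on $K$ and $\|\varphi-P\|_\infty$.

Fix a rectangle $R\ni q$ with $\operatorname{diam}R<\rho$. Let $U$ be the open ball of radius $2\rho$ about $q$. Define $b\colon U\times U\to M$ by $b(x,y)=[x,y]$, and put

$$
\nu=b_*(\mu|_U\times\mu|_U).
$$

**Step 1: $\nu$ is comparable to $\mu$ on $R$.** Let $w_n(z)=\exp\sum_{|k|\le n}(\varphi(f^kz)-P)$. The sets $B_n^+(z,t)$, $B_n^-(z,t)$ and $D_n(z,t)$ are respectively

$$
B_{n+1}(z,t),\qquad f^nB_{n+1}(f^{-n}z,t),\qquad f^nB_{2n+1}(f^{-n}z,t).
$$

So (1) and the invariance of $\mu$ give

$$
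\mu(D_n(z,t))\ \asymp\ w_n(z)\ \asymp\ \mu(B_n^+(z,t))\,\mu(B_n^-(z,t))\qquad(\rho\le t\le5r). \tag{3}
$$

The product on the right counts time $0$ twice, which costs only the bounded factor $e^{\varphi(z)-P}$.

For $z\in R$ and $t\in\{2r,4r\}$, we have

$$
B_n^+(z,\rho)\times B_n^-(z,\rho)\ \subset\ b^{-1}(D_n(z,t))\ \subset\ B_n^+(z,5r)\times B_n^-(z,5r). \tag{4}
$$

To see this, note first that the left side lies in $U\times U$, because $d(z,q)<\rho$. For $x,y\in U$, fact (B) says that the orbit of $[x,y]$ stays within $r$ of that of $x$ at times $k\ge0$, and within $r$ of that of $y$ at times $k\le0$. Both inclusions now follow from the triangle inequality, since $\rho+r\le t$ and $t+r\le5r$.

Apply $\mu\times\mu$ to (4). By (3), both outer sets have measure $\asymp w_n(z)$. Hence

$$
\nu(D_n(z,t))\ \asymp\ w_n(z)\ \asymp\ \mu(D_n(z,t))\qquad(z\in R,\ n\ge1,\ t\in\{2r,4r\}).
$$

Since $w_n(z)$ does not depend on $t$, the lemma applies with $Z=R$ and $s=2r$ to both $(\alpha,\beta)=(\mu,\nu)$ and $(\alpha,\beta)=(\nu,\mu)$. It gives

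$$
\bar K^{-1}\nu|_R\le\mu|_R\le\bar K\,\nu|_R, \tag{5}
$$

with $\bar K$ independent of $R$ and $q$. Explicitly, $\bar K=K^3e^{\|\varphi-P\|_\infty}$ works.

**Step 2: $\nu$ is a product on $R$.** For Borel sets $A\subset V^u_q$ and $A'\subset V^s_q$, define

$$
\nu^u(A)=\mu\{x\in U:[x,q]\in A\},\qquad \nu^s(A')=\mu\{y\in U:[q,y]\in A'\}.
$$

Let $x,y\in U$ and $z=[x,y]$. By (C),

$$
z=[[x,q],[q,y]],\qquad [x,q]=[z,q],\qquad [q,y]=[q,z].
$$

Since $R$ contains $q$ and is closed under the bracket, it follows that for every Borel set $E\subset R$,

$$
[x,y]\in E\quad\Longleftrightarrow\quad [x,q]\in V^u_q,\ \ [q,y]\in V^s_q\ \text{ and }\ [[x,q],[q,y]]\in E.
$$

The pairs $(x,y)\in U\times U$ satisfying the left side have $(\mu\times\mu)$-measure $\nu(E)$. Those satisfying the right side have measure $(\nu^u\otimes\nu^s)(E)$. Thus $\nu|_R=\nu^u\otimes\nu^s$, and (5) is (2). ∎

## 3. Consequences

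**Equilibrium states.** Suppose that $f$ is transitive and that $\varphi$ is continuous with the Bowen property, for example Hölder. Bowen [1] showed that $\varphi$ has a unique equilibrium state and that it satisfies (1). As in [5], the theorem therefore applies to it.

**Hyperbolic sets and Smale spaces.** The proof does not use the smooth structure beyond (A)–(C). These facts also hold on a compact locally maximal hyperbolic set [9, §6.4], with balls and leaves taken inside the set, and on any Smale space [12, Chapter 7]. The theorem holds in those settings with the same proof. The extension to locally maximal hyperbolic sets was anticipated in [5].

**The marginals as factors.** In [5] the factors are the images $\mu^u$ and $\mu^s$ of $\mu|_R$ under $z\mapsto[z,q]$ and $z\mapsto[q,z]$. That form also follows. For every rectangle as in the theorem,

$$
\bar K^{-4}\,\mu^u\otimes\mu^s\ \le\ \mu(R)\,\mu|_R\ \le\ \bar K^{4}\,\mu^u\otimes\mu^s. \tag{6}
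$$

To prove this, let $m^u$ and $m^s$ be the total masses of $\nu^u$ and $\nu^s$. By (2), the four objects
$$
\mu^u,\qquad \mu^s,\qquad \mu(R),\qquad \mu|_R
$$
agree up to a factor $\bar K$ with, respectively,
$$
m^s\nu^u,\qquad m^u\nu^s,\qquad m^um^s,\qquad \nu^u\otimes\nu^s.
$$
Hence both $\mu^u\otimes\mu^s$ and $\mu(R)\mu|_R$ agree up to a factor $\bar K^2$ with $m^um^s\,\nu^u\otimes\nu^s$, which gives (6). For rectangles containing a ball of a fixed radius, (1) with $n=1$ bounds $\mu(R)$ from below, so the factor $\mu(R)$ can be absorbed into the constant.
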